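\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{On the characterization of extremal elasticity tensors and extremal $3\times3$ quasiconvex forms by their acoustic determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a quasiconvex quadratic form on $3\times3$ matrices other than a null-Lagrangian, in particular an elasticity tensor of any anisotropy, is extremal if and only if the determinant of its acoustic tensor is not a perfect square and dominates at most one square up to a constant factor. The determinant fixes the extremal up to a linear change of the displacement. We also find exactly which extremal polynomials are such determinants.
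\end{abstract}

\section{Introduction}
\label{sec:intro}

The energy of a homogeneous linearly elastic material is a quadratic form $f(\xi)=(C\xi;\xi)$ of the displacement gradient $\xi\in\R^{3\times3}$. All plane waves in the material have real speeds exactly when the Legendre--Hadamard condition
$$f(x,y):=f(x\otimes y)=x^TT(y)x\geq0\qquad\text{for all }x,y\in\R^3$$
holds. The symmetric matrix $T(y)$, whose entries are quadratic forms, is the acoustic tensor. Its determinant $D=\det T$ is then a nonnegative ternary sextic. For quadratic forms the Legendre--Hadamard condition is the same as quasiconvexity \cite{VH}, while polyconvexity \cite{Ball} means that $f(x,y)$ is a sum of squares of bilinear forms.

We identify $f$ with the biquadratic form $f(x,y)$, so null-Lagrangians count as zero. Elasticity tensors correspond to forms with $f(x,y)=f(y,x)$, but we shall not need this symmetry. We write $g\lesssim h$ if $g\leq \mathrm{const}\cdot h$ at all real points under consideration, and put
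$$L(f)=\{\ell\text{ bilinear}:\ \ell^2\lesssim f\},\qquad Q(D)=\{q\text{ cubic}:\ q^2\lesssim D\}.$$
Both are real vector spaces. The following notion is due to Milton \cite{Milton}.

\begin{Definition}
\label{def:extremal}
A quasiconvex quadratic form $f$ is an extremal if $L(f)=0$, that is, if subtracting any nonzero square destroys its quasiconvexity.
\end{Definition}

Harutyunyan and Milton \cite{HM1} proved that an orthotropic elasticity tensor with $C_{11}C_{22}C_{33}\neq0$ is extremal if $D$ is an extremal polynomial and not a perfect square. They removed the symmetry assumption in \cite{HM2}, and Harutyunyan and Hovsepyan \cite{HH} showed that such a form spans an extreme ray of the cone of quasiconvex forms. These authors conjectured that the condition on $D$ is also necessary. Blekherman, Rai\c{t}\u{a}, Shankar and Sinn \cite{BRSS} disproved the conjecture, using forms with nine zeros found by Buckley and \v{S}ivic \cite{BS}. They also gave a proof that nonzero extremals span extreme rays.

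Recently Harutyunyan and Amirkhanyan \cite{HA} showed that quasiconvex orthotropic tensors are always polyconvex, so that class has no nontrivial extremals. They found trigonal extremals by means of the same sufficient condition. It has also been asked which sextics are acoustic determinants \cite{Quarez,BS,HH}. Br\"user and Kummer \cite{BK} showed that Robinson's polynomial is not one, by examining $1024$ line bundles.

In this paper we replace the sufficient condition by a necessary and sufficient one. \emph{A nonzero quasiconvex form is an extremal if and only if $D$ is not a perfect square and $\dim Q(D)\leq1$} (Theorem~\ref{th:main}). The earlier condition is the case $Q(D)=0$, and the new case does occur for elasticity tensors (Example 4). More generally, every quasiconvex form that is not polyconvex satisfies
$$\dim L(f)=\max\{\dim Q(D)-1,\,0\}.$$
We then show that a nonzero extremal is determined by $D$ up to a linear change of $x$ (Theorem~\ref{th:unique}). Finally we list all forms that satisfy the earlier condition. An extremal sextic that is not a perfect square is an acoustic determinant if and only if it is not a square modulo a positive definite quadratic form, and then $T$ is given by a formula (Theorem~\ref{th:exist}). We do not determine which sextics with $\dim Q(D)=1$ occur.

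\section{Motivations for a determinant criterion}
\label{sec:motivation}

In the translation method for bounding the effective moduli of composites, nothing is lost by using only extremal translations \cite{Milton}. The space $L(f)$ consists of the directions in which a given translation can still be improved. If $0\neq\ell\in L(f)$ and $t$ is the largest number with $f-t\ell^2\geq0$, then $L(f-t\ell^2)$ is a proper subspace of $L(f)$, because it does not contain $\ell$. After at most nine such steps we obtain
\begin{equation}
\label{eq:decomp}
f=f_0+\ell_1^2+\dots+\ell_m^2,\qquad f_0\text{ an extremal},
\end{equation}
and $f_0\neq0$ if $f$ is not polyconvex. Thus the extremals account for the whole gap between quasiconvexity and polyconvexity.

At unit density and for $|y|=1$, the number $D(y)$ is the product of the squares of the three wave speeds in the direction $y$. Our results say that this one scalar function decides whether a translation can be improved and, for a non-polyconvex translation, in how many directions.

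\section{Nonnegative sextics and their real zeros}
\label{sec:sextics}

Zeros are always taken in projective space. Forms and sections are real unless the contrary is stated.

\begin{Definition}
A nonnegative ternary form $D$ is tame if it has finitely many real zeros and each of them is a double point of the curve $D=0$.
\end{Definition}

At a real zero of a tame form, the splitting lemma gives real analytic coordinates in which $D=u^2+v^{2k}$. We call $k$ the \emph{order} of the zero and denote by $n=n(D)$ the sum of the orders. This is the real delta invariant of \cite{BKR}. Restriction to the $v$-axis shows that an analytic germ $g$ satisfies $g^2\lesssim D$ if and only if $g\in(u,v^k)$. These ideals define a scheme $Z(D)$ of length $n$.

Let $D$ be a tame sextic. Then $Q(D)$ is the space of cubics vanishing on $Z(D)$. We use the standard resolution of the real zeros (compare \cite{BRSS,Stubborn}). Blow up each zero $k$ times along the $v$-axis, and call the resulting smooth real surface $Y$. Let $H$ be the class of a line, $K$ the canonical class, and $E$ the sum of the total transforms of the $n$ exceptional curves. The ideal of $Z(D)$ pulls back to $\cO_Y(-E)$. The divisor of $D$ is $2E+X$, where the strict transform $X$ has no real points. We have
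$$K=-3H+E,\quad H\cdot E=0,\quad E^2=-n,\quad X\sim-2K,\quad Q(D)=H^0(Y,-K).$$
Over a real zero, $X$ has two conjugate smooth points $p^\pm$. They correspond to the branches $u=\pm iv^k$, on which $v$ is a local parameter. We put $\Sigma=\sum k(p^++p^-)$, a divisor of degree $2n$ on $X$.

\begin{Definition}
A tame sextic is exceptional if it equals $q_1^2+q_2^2$, where the cubics $q_1,q_2$ have no common non-real zero. A nonnegative sextic is admissible if its complex curve is irreducible, has geometric genus $0$ or $1$, and has only real double points as singularities.
\end{Definition}

In the exceptional case the cubics $q_1\pm iq_2$ define the two branches at each real zero. Hence $(q_1,q_2)=(u,v^k)$ there, and $n=9$ by B\'ezout's theorem. An admissible sextic is tame, because real zeros of a nonnegative form are singular points. Its normalization is $X$, of genus $10-n$.

\begin{Lemma}
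\label{lem:cubics}
If $D$ is a tame sextic that is not exceptional, then $\dim Q(D)=10-n$. If moreover $n\geq9$, then $D$ is admissible.
\end{Lemma}

\begin{proof}
The real irreducible factors of $D$ are semidefinite. At each real zero exactly one of them vanishes, and that factor is not repeated. So a repeated factor is a definite conic. In that case $n\leq1$ and the lemma is clear.

Otherwise $X$ is reduced. Two complex components of $D$ that are not conjugate have no real point in common, so their strict transforms meet. Thus $X$ is connected, unless it consists of two disjoint conjugate curves, which is the exceptional case. By Serre duality,
$$h^1(-K)=h^1(\cO_Y(-X))=h^0(\cO_X)-1=0,\qquad h^2(-K)=h^0(2K)=0.$$
The Riemann--Roch theorem gives $h^0(-K)=1+K^2=10-n$.

Consider a real irreducible factor of degree $2j$. If it is irreducible over $\mathbb C$, it contributes at most $(2j-1)(j-1)$ to $n$ by the genus formula. If it is a product of two conjugate forms, it contributes at most $j^2$, with equality only if all their common zeros are real. Hence $n\leq5$ if $D$ is reducible over $\R$, and $n\geq9$ forces $D$ to be irreducible over $\mathbb C$. Then $X$ has arithmetic genus $10-n\leq1$. Its singular points come in conjugate pairs, so it has none.
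\end{proof}

The next lemma recognizes the sections on $X$ that come from the plane. For ordinary nodes, a similar description is used in \cite{BK}.

\begin{Lemma}
\label{lem:descent}
Let $D$ be admissible and let $r$ be a rational section of $\cO_X(dH)$.
\begin{itemize}
\item[(i)] If $r^2$ is the restriction of a form $R$ that is positive at all real zeros of $D$, then $r$ is the restriction of a form of degree $d$.
\item[(ii)] If $r$ is regular and vanishes on $\Sigma$, then $r$ is the restriction of a form of degree $d$ that vanishes on $Z(D)$.
\end{itemize}
\end{Lemma}

\begin{proof}
In both cases $r$ is regular on $X$. Every section of $\cO(d)$ on a plane curve comes from a form. So it suffices to extend $r$ analytically to the plane near each real zero.

In (i), $r=\pm\sqrt R$ on each branch. The two signs agree, because $r$ and $\sqrt R$ are real and conjugation exchanges the branches. In (ii), $r=v^kh_\pm(v)$ on the branch $u=\pm iv^k$. This is the restriction of $\frac12v^k(h_++h_-)+\frac1{2i}u(h_+-h_-)$, which lies in $(u,v^k)$.
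\end{proof}

We shall often use that a form vanishing on $X$ is divisible by the admissible sextic $D$. In particular such a form is zero if its degree is less than six.

\section{Extremal polynomials and the determinants of extremal forms}
\label{sec:polynomials}

\begin{Definition}
A nonnegative form is an extremal polynomial if it is not a sum of two linearly independent nonnegative forms.
\end{Definition}

The following description is essentially due to Kunert and Scheiderer \cite{KS} and to \cite{BRSS}. We prove the version that we need.

\begin{Lemma}
\label{lem:faces}
A sextic is an extremal polynomial other than a perfect square if and only if it is admissible with $n=10$. If $D$ is admissible with $n=9$, then $D=P+q^2$, where $q$ spans $Q(D)$ and $P$ is an extremal polynomial other than a perfect square. In this case every nonnegative sextic $G\lesssim D$ is a nonnegative combination of $P$ and $q^2$.
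\end{Lemma}

\begin{proof}
Let $D$ be admissible and $0\leq G\lesssim D$. Real points are dense in every component of $E$, so $G$ vanishes on $2E$ and defines a section of $-2K$. The degree of $-2K$ on $X$ is $4(9-n)$. If $n=10$, then $G$ vanishes on $X$ and is a multiple of $D$, so $D$ is extremal.

If $n=9$, then $h^0(X,-2K)\leq1$. So $G$ lies in the span of $D$ and $q^2$, where $q$ spans $Q(D)$. Scale $q$ as large as possible subject to $P=D-q^2\geq0$, and write $G=\alpha P+\beta q^2$. Evaluation at a real zero of $q$ where $D>0$ gives $\alpha\geq0$. The maximality of $q$ gives $\beta\geq0$. It follows that $P$ is extremal. It is not a square, since $Q(D)=\R q$ and $D$ is irreducible.

Conversely, let $D$ be extremal and not a square. Then $Q(D)=0$, so $D$ is not a sum of squares. By \cite{CLR}, a nonnegative ternary sextic is a sum of squares if it has infinitely many real zeros, or if it has degree at most two in one of the variables. The second case covers a real zero of multiplicity at least four. Hence $D$ is tame and not exceptional, and Lemma~\ref{lem:cubics} applies.
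\end{proof}

Some examples show what a criterion has to accommodate.\\

\textbf{Example 1.} For $f=\xi_{11}^2+\xi_{22}^2+\xi_{33}^2$ we have $D=(y_1y_2y_3)^2$ and $\dim Q(D)=1$, but $f$ is not an extremal. So perfect squares must be excluded, as in \cite{HM1}.\\

\textbf{Example 2.} The extremal of Choi and Lam \cite{CL} has $D=y_1^4y_2^2+y_2^4y_3^2+y_3^4y_1^2-3y_1^2y_2^2y_3^2$. There are four zeros of order one and three of order two, so $n=10$.\\

\textbf{Example 3.} The counterexample of \cite{BRSS}, taken from \cite{BS}, is an extremal with nine zeros whose determinant is not an extremal polynomial. It is not symmetric in $x$ and $y$.\\

\textbf{Example 4.} Let $\epsilon=(\xi+\xi^T)/2$ be the strain, and let $N$ be the $3\times3$ matrix with zeros on the diagonal and ones elsewhere. The trigonal elasticity tensor with energy
$$f(\xi)=44(\epsilon_{12}^2+\epsilon_{23}^2+\epsilon_{31}^2)+15(\tr N\epsilon)^2-8\tr\big((N\epsilon)^2\big)$$
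is extremal, but its acoustic determinant is not an extremal polynomial.

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials. Put $s_1=x_2y_3+x_3y_2$, and define $s_2,s_3$ cyclically. Then
$$f(x,y)=11\big(s_1^2+s_2^2+s_3^2+(s_1+s_2+s_3)^2\big)-16\,\sigma_2(x)\sigma_2(y).$$
Expanding the determinant gives
$$D=128U^2+48(U^2-36\sigma_2^3),\qquad U=5\sigma_1\sigma_2-11\sigma_3,$$
where the $\sigma_i$ are evaluated at $y$.

We claim that $U^2\geq36\sigma_2^3$. This is clear if $\sigma_2\leq0$. If $\sigma_2>0$, the inequalities $\sigma_1^2\geq3\sigma_2$ and $\sigma_2^2\geq3\sigma_1\sigma_3$ give $\sigma_1U\geq\frac{34}9\sigma_1^2\sigma_2$, whence $U^2\geq\frac{1156}{27}\sigma_2^3$. So $D$ is a sum of two linearly independent nonnegative sextics. It vanishes only where $\sigma_2=\sigma_3=0$, that is, at the three coordinate points. The matrix $T(1,1,1)$ has eigenvalues $128,35,35$. By connectedness $T$ is positive definite off the coordinate points, so $f$ is quasiconvex.

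Now put $a=-3/5$ and consider the arc
$$x=(t+at^2,\,-t+at^2,\,1),\qquad y=(-t+at^2,\,t+at^2,\,1).$$
Along it $(s_1,s_2,s_3)=2t^2(a,a,1+a^2t^2)$ and $\sigma_2(x)=\sigma_2(y)=t^2(2a-1+a^2t^2)$. Substitution gives $f=O(t^6)$. Thus any $\ell\in L(f)$ is $O(t^3)$ on this arc and on its two cyclic permutations.

The terms of order zero show that $\ell$ annihilates the diagonal matrices. The terms of order one show that it annihilates $(e_1-e_2)\wedge e_3$ and its cyclic permutations, which span the antisymmetric matrices. So $\ell=\lambda_1s_1+\lambda_2s_2+\lambda_3s_3$. The terms of order two make $\lambda$ orthogonal to $(a,a,1)$, $(a,1,a)$ and $(1,a,a)$. These vectors are independent, so $\ell=0$.
\end{proof}

By Theorem~\ref{th:main} and Lemma~\ref{lem:faces}, this example has $n=9$, made up of three zeros of order three. In \cite[Section 3]{BRSS} extremality is tested by asking whether the zeros of $f$, together with the null directions of the Hessian at them, span $\R^{3\times3}$. Here that span has dimension six, so higher orders have to be counted. Our proofs do not rely on the results of \cite{BRSS}.

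\section{Extremal quadratic forms without symmetry assumptions}
\label{sec:main}

We can now state our main theorem.

\begin{Theorem}
\label{th:main}
Let $f$ be a quasiconvex quadratic form on $\R^{3\times3}$ that is not a null-Lagrangian, and let $D$ be the determinant of its acoustic tensor. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is an extremal;
\item[(b)] $D$ is not a perfect square and $\dim Q(D)\leq1$;
\item[(c)] $D$ is admissible.
\end{itemize}
Moreover, if $f$ is not polyconvex, then $D$ is tame, $n\leq10$, and
\begin{equation}
\label{eq:dims}
\dim Q(D)=10-n,\qquad \dim L(f)=\max\{9-n,\,0\}.
\end{equation}
\end{Theorem}

Zero counts as a perfect square. From now on all biquadratic forms are nonnegative, and $A=\adj T$. The proof needs three lemmas.

\begin{Lemma}
\label{lem:tame}
If $f$ is not polyconvex, then $D$ is tame.
\end{Lemma}

\begin{proof}
Quarez \cite[Theorem 4.4]{Quarez} proved that a nonnegative $3\times3$ biquadratic form with infinitely many real zeros is a sum of squares. So $f$ and $D$ have finitely many real zeros. At each zero $(x_0,y_0)$ of $f$, both $f(\cdot,y_0)$ and $f(x_0,\cdot)$ have rank two.

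Suppose that $y_0$ is not a double point of $D$. Move the zero to $(e_3,e_3)$, put $x=(x',1)$ and $y=(y',1)$, and split $f=f_2+f_3+f_4$ by degree in $(x',y')$. Since $\min_{x'}f=D/A_{33}$ near $y'=0$, we have $\min_{x'}f_2\equiv0$. Both $f_2(x',0)$ and $f_2(0,y')$ are definite. So after linear changes of $x'$ and $y'$ we have $f_2=|x'-y'|^2$.

Nonnegativity forces $f_3$ to vanish for $x'=y'$. Sums of forms of bidegrees $(2,1)$ and $(1,2)$ with this property make up a space of dimension $12-4=8$. The map $m\mapsto2(x'-y')\cdot m$ sends the $8$-dimensional space of pairs of bilinear forms into it. This map is injective, because $x'\cdot m=y'\cdot m=0$ implies $m=0$. Hence $f_3=2(x'-y')\cdot m$ for some $m$, and in homogeneous coordinates
$$f=|y_3x'-x_3y'+m(x',y')|^2+g(x',y')$$
with $g$ biquadratic. If $x'$ and $y'$ are independent, we can choose $x_3,y_3$ so that the first term vanishes. Thus $g\geq0$. A nonnegative $2\times2$ biquadratic form is a sum of squares \cite{Terpstra}. So $f$ is one too, a contradiction.
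\end{proof}

Assume now that $D$ is tame. At a real zero of $D$ the matrix $T$ has rank two, since a semidefinite $T$ of smaller rank would make $D$ vanish to order four. After a generic unimodular change of $x$ we may therefore assume that
\begin{equation}
\label{eq:generic}
A_{11},\,A_{22},\,A_{33}>0\quad\text{at all real zeros of }D.
\end{equation}
Completing the square in $x$ near a zero of $f$ gives
$$f=w_1^2+w_2^2+\frac{u^2+v^{2k}}{A_{33}},$$
where $(w_1,w_2,u,v)$ are analytic coordinates on $\mathbb{P}^2\times\mathbb{P}^2$ and $w=0$ is the surface $x=A(y)e_3$. Hence a germ $g$ satisfies $g^2\lesssim f$ if and only if $g\in(w_1,w_2,u,v^k)$. These ideals define a scheme $Z(f)$, which projects isomorphically onto $Z(D)$. We record three consequences.
\begin{itemize}
\item $L(f)$ is the space of bilinear forms vanishing on $Z(f)$.
\item The subschemes of $Z(f)$ are given by ideals $(w_1,w_2,u,v^j)$ with $0\leq j\leq k$. The bilinear form $x\cdot l(y)$ lies in such an ideal if and only if $(Al)_3\in(u,v^j)$.
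\item If $g$ also has a tame determinant, then $g\lesssim f$ if and only if $Z(f)\subset Z(g)$.
\end{itemize}

We next attach a vector bundle to $f$. The matrix $T$ defines a symmetric bilinear form $b$ on $\cO_Y(-H)^3$. Enlarge this bundle along $E$ to the bundle $V$ with local frame $e_1,e_2,\eta^{-1}Ae_3$, where $\eta$ is a local equation of $E$. In this frame $b$ is block diagonal. Its blocks are the upper left $2\times2$ block of $T$ and the entry $A_{33}D/\eta^2$. So $b$ is regular on $V$, its determinant has divisor $X$, and it is positive definite at every real point of $Y$. Since $V/\cO_Y(-H)^3\cong\cO_Y(E)/\cO_Y$, we have
\begin{equation}
\label{eq:chern}
c_1(V)=K,\qquad \ch_2(V)=\frac{3-n}2.
\end{equation}
The cokernel $\cL=V^*/b(V)$ is a sheaf on $X$. The inverse form $b^{-1}$ on $V^*$ induces a symmetric pairing $\lambda$ on $\cL$ with values in $\cO_Y(X)/\cO_Y$.

The next lemma is the place where positivity is used globally. Its proof imitates the classical gluing of two lattices along their discriminant forms.

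\begin{Lemma}
\label{lem:top}
Let $f_1$ and $f_2$ have the same tame determinant. If there is a real isomorphism $\theta:\cL_1\to\cL_2$ that carries $\lambda_1$ to $-\lambda_2$, then $n\equiv3\pmod 4$. In particular, an exceptional sextic is not the acoustic determinant of any quasiconvex form.
\end{Lemma}

\begin{proof}
Let $\cV\subset V_1^*\oplus V_2^*$ consist of the pairs $(\phi_1,\phi_2)$ with $\theta[\phi_1]=[\phi_2]$. The exact sequence
$$0\to V_2\to\cV\to V_1^*\to0$$
shows that $\cV$ is a vector bundle. By (\ref{eq:chern}) its determinant is trivial and $c_2(\cV)=n-3$. The poles of $\beta=b_1^{-1}\oplus b_2^{-1}$ cancel on $\cV$, so $\beta$ is a regular form there. Its determinant is a nonzero section of a trivial line bundle. Hence $\beta$ is nondegenerate everywhere. It is positive definite on the real fibres, because $X$ has no real points.

Choose a Hermitian metric on $\cV$ that is invariant under conjugation. Let $\cV_+$ be the sum of the positive eigenspaces of $\mathrm{Re}\,\beta$ with respect to the real part of the metric. Multiplication by $i$ is an isometry that reverses the sign of $\mathrm{Re}\,\beta$. Therefore $\cV=\cV_+\oplus i\cV_+\cong\cV_+\otimes\mathbb C$ as a topological bundle.

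Conjugation preserves $\cV_+$. Over a real point, the real fibre and $i$ times the real fibre are orthogonal for both real forms, and $\beta$ is positive on the former. So there $\cV_+$ is the real fibre, on which conjugation acts trivially. Consequently $\cV_+$ is the pullback of a real vector bundle $W$ on the quotient of $Y(\mathbb C)$ by conjugation.

This quotient is the sphere $S^4$. Indeed, $\mathbb{CP}^2/\mathrm{conj}\cong S^4$ by the Kuiper--Massey theorem \cite{Kuiper,Massey}, and blowing up a real point changes the quotient by a connected sum with another such sphere. On $S^4$ we have $p_1(W)\equiv w_2(W)^2=0\pmod2$. The quotient map has degree two. Hence $n-3=c_2(\cV)=-p_1(\cV_+)$ is divisible by four.

Suppose finally that $\det T=q_1^2+q_2^2$ is exceptional. The sections of $-K$ defined by $q_1$ and $q_2$ have no common zero. So $q_1/q_2$ is a real regular function on $X$ with square $-1$. Take $f_1=f_2=f$ and let $\theta$ be multiplication by this function. Since $n=9$, we get a contradiction.
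\end{proof}

Now let $D$ be admissible. Then $A$ has rank exactly one at every complex point of the curve $D=0$. We have seen this at the real points, and the other points are smooth. So on $X$ we can write
$$A=h\,\nu\nu^T,\qquad T\nu=0,$$
where $h\in\R(X)^*$ has an even divisor and $\nu$ is a vector of rational sections of $\cO_X(2H)$. Let $\delta(f)$ be the class of $h$ modulo squares. Up to a twist, this is the datum in the classical correspondence between symmetric determinantal representations and line bundles of order two \cite{Beauville,BK}.

The square classes of functions with even divisor classify the real unramified double covers of $X$. They form the group
$$\mathcal G=H^1\big(X(\mathbb C)/\mathrm{conj};\ \mathbb Z/2\big).$$
As $X$ has no real points, this quotient surface is a projective plane if $n=10$ and a Klein bottle if $n=9$. So $\mathcal G=\{\pm1\}$ if $n=10$, and $\mathcal G$ has four elements $\pm1,\pm\varphi$ if $n=9$.

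\begin{Lemma}
\label{lem:class}
Let $D$ be admissible. Then $\delta(f)\neq1$. If $n=10$, then no nonzero bilinear form vanishes on a subscheme of $Z(f)$ of length nine.
\end{Lemma}

\begin{proof}
If $\delta(f)=1$, then $A=\nu\nu^T$ on $X$. By (\ref{eq:generic}) and Lemma~\ref{lem:descent}(i), $\nu$ is a vector of quadratic forms. The quartic matrix $A-\nu\nu^T$ vanishes on $X$, so it is zero. This contradicts $\det A=D^2$.

Let $n=10$, and let $x\cdot l(y)$ vanish on a subscheme $Z'$ of length nine with exponents $j$. Put $\Sigma'=\sum j(p^++p^-)$, a divisor of degree $18$, and let $G=l^TAl$. This is a nonnegative sextic. Since $A$ has rank one on $X$,
\begin{equation}
\label{eq:rankone}
GA=(Al)(Al)^T\quad\text{on }X.
\end{equation}
The $(3,3)$ entry shows that $G$ vanishes on $2\Sigma'$.

Some nonzero cubic $q$ vanishes on the projection of $Z'$. Its divisor on $X$ has degree $18$ and contains $\Sigma'$, so it equals $\Sigma'$. Thus $G/q^2$ is a real constant $\beta$ on $X$, and $G=\alpha D+\beta q^2$ for some $\alpha\in\R$. By Lemma~\ref{lem:cubics} we have $Q(D)=0$, so $q^2/D$ is unbounded on the real points. Since $G\geq0$, this gives $\beta\geq0$.

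If $\beta>0$, then (\ref{eq:rankone}) gives $\delta(f)=1$, which is impossible. So $\beta=0$, and the quintic vector $Al$ vanishes on $X$. Hence $Al=0$ and $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be any form that is not polyconvex. By Lemmas~\ref{lem:tame} and~\ref{lem:top}, $D$ is tame and not exceptional. Lemma~\ref{lem:cubics} gives the first formula in (\ref{eq:dims}), and so $n\leq10$. For the second formula we consider two cases.\\

\textbf{Case 1: $f$ is an extremal.} Bilinear forms make up a space of dimension nine, and no nonzero one vanishes on $Z(f)$. Hence $n\geq9$, and $D$ is admissible by Lemma~\ref{lem:cubics}. Furthermore, for every subscheme $Z'\subset Z(f)$ of length nine, the restriction of bilinear forms to $Z'$ is injective and therefore bijective. For $n=9$ this is the definition of an extremal, and for $n=10$ it is Lemma~\ref{lem:class}.\\

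\textbf{Case 2: $f$ is arbitrary.} Take the nonzero extremal $f_0\leq f$ from (\ref{eq:decomp}). Then $Z(f)\subset Z(f_0)$. If $n\geq9$, then $Z(f)$ contains a subscheme of $Z(f_0)$ of length nine, and $L(f)=0$ by Case 1. If $n<9$, then $Z(f)$ is contained in such a subscheme. By Case 1 the restriction of bilinear forms to $Z(f)$ is then surjective, so $\dim L(f)=9-n$.\\

This proves (\ref{eq:dims}). A nonzero extremal is not polyconvex, so Case 1 shows that (a) implies (c). Lemma~\ref{lem:cubics} shows that (c) implies (b).

Assume (b). If $f$ were polyconvex, the Cauchy--Binet formula would express $D$ as a sum of squares of cubics. These cubics would lie in $Q(D)$ and so be proportional, making $D$ a perfect square. Hence $f$ is not polyconvex, and (\ref{eq:dims}) gives $n\geq9$ and $L(f)=0$.
\end{proof}

\begin{Remark}
It is proved in \cite{Stubborn} that a nonnegative ternary sextic which is not a sum of squares has no odd power equal to a sum of squares if and only if its real delta invariant is at least nine. So (a) is also equivalent to the statement that no odd power of $D$ is a sum of squares.
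\end{Remark}

\section{Recovering an extremal from its determinant}
\label{sec:recover}

\begin{Theorem}
\label{th:unique}
If two nonzero extremals $f_1,f_2$ have the same acoustic determinant, then $f_2(x,y)=f_1(Mx,y)$ for a real matrix $M$ with $\det M=\pm1$.
\end{Theorem}

\begin{proof}
The common determinant $D$ is admissible, and we may assume (\ref{eq:generic}) for both forms. We first show that $\delta(f_1)=\delta(f_2)$.\\

\textbf{Case 1: $n=10$.} Both classes equal $-1$ by Lemma~\ref{lem:class}.\\

\textbf{Case 2: $n=9$.} Suppose that an extremal $f$ has $A=-\nu\nu^T$ on $X$. Then $\nu$ is regular. Let $q$ span $Q(D)$. By Lemma~\ref{lem:descent}(ii), $q\nu$ is the restriction of a nonzero vector $z$ of quintics vanishing on $Z(D)$. As $Tz$ vanishes on $X$, we have $Tz=Dl$ with $l$ linear. Thus $z=Al$, and $x\cdot l$ is a nonzero element of $L(f)$, which is impossible. Together with Lemma~\ref{lem:class}, this shows that $\delta(f_1),\delta(f_2)\in\{\varphi,-\varphi\}$.

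Suppose that $\delta(f_2)=-\delta(f_1)$. Since $X$ is smooth and $\det b_i$ has divisor $X$, each $\cL_i$ is a line bundle on $X$ and $\lambda_i$ is nowhere degenerate. Off $E$ we have $b_i^{-1}=A_i/D$. So at the generic point of $X$, the form $\lambda_i$ is $\delta(f_i)$ times a factor that does not depend on $i$. Hence there is a real rational map $\theta:\cL_1\to\cL_2$ carrying $\lambda_1$ to $-\lambda_2$. It has no zeros or poles, because both forms are nondegenerate. This contradicts Lemma~\ref{lem:top}.\\

In either case we can now write $A_i=h\nu_i\nu_i^T$ on $X$ with the same $h$. The square of the $(j,m)$ entry of $h\nu_1\nu_2^T$ is $(A_1)_{jj}(A_2)_{mm}$. By Lemma~\ref{lem:descent}(i), $h\nu_1\nu_2^T$ is the restriction of a matrix $B$ of quartics. The sextic matrix $T_1B$ vanishes on $X$, so $T_1B=DR$ for a constant matrix $R$. Then $B=A_1R$, which gives $\nu_2=R^T\nu_1$.

Therefore $A_2=R^TA_1R$ on $X$, and hence identically. Taking determinants gives $\det R=\pm1$. Taking inverses gives $T_2=R^{-1}T_1R^{-T}$, so $M=R^{-T}$ has the required property.
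\end{proof}

This gives an independent proof of the main theorem of \cite{BRSS}. Our strategy in the nine-zero case begins as theirs does. It follows that Theorem~\ref{th:main} also characterizes the extreme rays other than squares.

\begin{Corollary}
Every nonzero extremal spans an extreme ray of the cone of nonnegative biquadratic forms.
\end{Corollary}

\begin{proof}
The face generated by an extremal $f$ is $\{g\geq0:g\lesssim f\}$, and all its members are extremals. Suppose it has dimension at least two. Then $f=f_1+f_2$, where $f_1,f_2$ are linearly independent and lie on its relative boundary. Neither satisfies $f\lesssim f_i$, so $Z(f)\subsetneq Z(f_i)$. Thus $Z(f)$ has length nine and each $Z(f_i)$ has length ten.

Since $\det T_i\leq D$, Lemma~\ref{lem:faces} shows that both determinants are multiples of $P$. By Theorem~\ref{th:unique}, $f_2(x,y)=f_1(Mx,y)$ for some invertible $M$. The map $(x,y)\mapsto(Mx,y)$ sends $Z(f)$ into $Z(f_1)$. It agrees there with the inclusion, because $Z(f_1)$ embeds in the $y$-plane. So the three quadratic forms $x\times Mx$ vanish on $Z(f)$.

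By (\ref{eq:dims}) with $x$ and $y$ exchanged, the cubics in $x$ that vanish on $Z(f)$ form a space of dimension one. So no nonzero quadratic form in $x$ vanishes on $Z(f)$. Hence $x\times Mx\equiv0$ and $M$ is a scalar, a contradiction.
\end{proof}

We finally construct all forms whose determinant $D$ is an extremal polynomial other than a perfect square. By Lemma~\ref{lem:faces}, the curve $X$ has genus zero and no real points. So we can identify it over $\R$ with the conic $a_1^2+a_2^2+a_3^2=0$. The divisor $4H-\Sigma$ on $X$ has degree four, as does a quadratic form in $a$. By Lemma~\ref{lem:descent}(ii) there is therefore a symmetric matrix $\Gamma(y)$ of quartic forms with
$$\Gamma=\zeta\,aa^T\quad\text{on }X,$$
where $\zeta$ is a real section with divisor $\Sigma$.

\begin{Theorem}
\label{th:exist}
Let $D$ be an extremal ternary sextic that is not a perfect square. The following are equivalent:
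\begin{itemize}
\item[(a)] $D$ is the acoustic determinant of a quasiconvex form;
\item[(b)] there is no real cubic $q$ for which $D-q^2$ is divisible by a positive definite quadratic form;
\item[(c)] $\det\Gamma\not\equiv0$.
\end{itemize}
If they hold, the form is an extremal, and up to a linear change of $x$ its acoustic tensor is $\Gamma^2/D$.
\end{Theorem}

\begin{proof}
The trace of $\Gamma$, the matrix $\Gamma^2$ and the matrix $\adj\Gamma$ all vanish on $X$. Hence
$$\tr\Gamma=0,\qquad\Gamma^2=DT_0,\qquad\adj\Gamma=DB,$$
where $T_0$ and $B$ have quadratic entries and $T_0$ is positive semidefinite. From $(\det\Gamma)^2=D^3\det T_0$ and the irreducibility of $D$ we get $\det\Gamma=\kappa D^2$ for a constant $\kappa$. Then $\det T_0=\kappa^2D$. So (c) implies (a), and the last assertion follows from Theorems~\ref{th:main} and~\ref{th:unique}.\\

\textbf{(a) implies (b).} Suppose that $D=\det T$ and also $D=q^2+cg$ with $c$ a positive definite quadratic form. A common zero of $c$ and $g$ on the curve would be a non-real singular point, so there is none. Since $cg=-q^2$ on $X$, the divisor of $c$ is even. As $\mathcal G=\{\pm1\}$, we have $c=\pm r^2$ on $X$ for a rational section $r$ of $\cO_X(H)$. By Lemma~\ref{lem:descent}(i), the plus sign would make $c$ the square of a linear form. So $c=-r^2$.

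By Lemma~\ref{lem:class} we have $A=-\nu\nu^T$ on $X$, and hence $(r\nu_j)^2=cA_{jj}$. Assuming (\ref{eq:generic}), Lemma~\ref{lem:descent}(i) shows that $r\nu$ is the restriction of a nonzero vector $z$ of cubics. The quintic vector $Tz$ vanishes on $X$, so it is zero. This contradicts $\det T\neq0$.\\

\textbf{(b) implies (c).} Suppose that $\kappa=0$. At real points $\Gamma$ has eigenvalues $0,\pm\mu$, where $\mu\not\equiv0$. So $-B$ is a nonzero positive semidefinite matrix of quadratic forms of rank one. By unique factorization it is either a quadratic form times $ll^T$ with $l$ constant, or $ll^T$ with $l$ linear in $y$. In both cases $\Gamma B=0$ gives $\Gamma l=0$, so $a\cdot l=0$ on $X$. This excludes a vector $l$ of constant direction.

If the linear map $l$ had rank two, then after a rotation of $a$ we would have $l_3=0$. The function $l_1/l_2=-a_2/a_1$ would then have degree two on $X$. But projection from a point has degree at least four, since $D$ has at most double points. So $l$ is invertible, and we may take $l=y$.

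Now $\adj\Gamma=-Dyy^T$ gives $\mu^2=D|y|^2$, so that
$$\Gamma y=0,\qquad\Gamma^2=D\big(|y|^2I-yy^T\big).$$
Put $z=\Gamma e_1$. On the conic $y\cdot y=0$ we have $z\cdot y=0$ and $z\cdot z=-Dy_1^2$. There $y\times(y\times z)=0$, so $y\times z=\rho y$ for a real rational section $\rho$. The identity $z\times(y\times z)=(z\cdot z)y$ gives $\rho^2=Dy_1^2$. Thus $\rho/y_1$ is a section of $\cO(3)$ on the conic with square $D$. It is regular, so it is the restriction of a real cubic $q$. Then $|y|^2$ divides $D-q^2$, contrary to (b).
\end{proof}

Robinson's and Motzkin's polynomials are extremal and are not squares \cite{CL}. Modulo $|y|^2$ they satisfy
\begin{align*}
\sum_i y_i^6-\sum_{i\neq j}y_i^4y_j^2+3y_1^2y_2^2y_3^2&\equiv(3y_1y_2y_3)^2,\\
y_1^4y_2^2+y_1^2y_2^4+y_3^6-3y_1^2y_2^2y_3^2&\equiv y_3^2(y_1^2-y_2^2)^2.
\end{align*}
So neither is the acoustic determinant of a quasiconvex form. For Robinson's polynomial this recovers the theorem of Br\"user and Kummer \cite{BK} without machine computation.

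For admissible sextics of genus one, Theorem~\ref{th:unique} allows at most one extremal up to a change of $x$, and Example 4 shows that one may exist. We have no analogue of Theorem~\ref{th:exist} that decides existence in this case.

\begin{thebibliography}{99}

\bibitem{Stubborn} L. Baldi, G. Blekherman, K. Kozhasov, D. Plaumann, B. Reznick and R. Sinn, Stubborn polynomials, arXiv:2602.01191.

\bibitem{Ball} J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 63 (1977).

\bibitem{Beauville} A. Beauville, Determinantal hypersurfaces, \emph{Michigan Math. J.} 48 (2000).

\bibitem{BKR} G. Blekherman, K. Kozhasov and B. Reznick, On odd powers of nonnegative polynomials that are not sums of squares, arXiv:2407.21779.

\bibitem{BRSS} G. Blekherman, B. Rai\c{t}\u{a}, I. Shankar and R. Sinn, Weak and strong extremal biquadratics, arXiv:2204.10625.

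\bibitem{BK} C. Br\"user and M. Kummer, (Positive) quadratic determinantal representations of quartic curves and the Robinson polynomial, arXiv:2412.02319.

\bibitem{BS} A. Buckley and K. \v{S}ivic, New examples of extremal positive linear maps, \emph{Linear Algebra Appl.} 598 (2020).

\bibitem{CL} M.-D. Choi and T.-Y. Lam, Extremal positive semidefinite forms, \emph{Math. Ann.} 231 (1977).

\bibitem{CLR} M.-D. Choi, T.-Y. Lam and B. Reznick, Real zeros of positive semidefinite forms I, \emph{Math. Z.} 171 (1980).

\bibitem{HA} D. Harutyunyan and G. Amirkhanyan, Rank-one convexity, polyconvexity, and extremality for three-dimensional elasticity tensors in various symmetry classes, arXiv:2607.21828.

\bibitem{HH} D. Harutyunyan and N. Hovsepyan, On the extreme rays of the cone of $3\times3$ quasiconvex quadratic forms: extremal determinants versus extremal and polyconvex forms, \emph{Arch. Ration. Mech. Anal.} 244 (2022).

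\bibitem{HM1} D. Harutyunyan and G. W. Milton, On the relation between extremal elasticity tensors with orthotropic symmetry and extremal polynomials, arXiv:1411.4216.

\bibitem{HM2} D. Harutyunyan and G. W. Milton, Towards characterization of all $3\times3$ extremal quasiconvex quadratic forms, \emph{Comm. Pure Appl. Math.} 70 (2017).

\bibitem{Kuiper} N. H. Kuiper, The quotient space of $\mathbb{CP}(2)$ by complex conjugation is the 4-sphere, \emph{Math. Ann.} 208 (1974).

\bibitem{KS} A. Kunert and C. Scheiderer, Extreme positive ternary sextics, \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{Massey} W. S. Massey, The quotient space of the complex projective plane under conjugation is a 4-sphere, \emph{Geom. Dedicata} 2 (1973).

\bibitem{Milton} G. W. Milton, On characterizing the set of possible effective tensors of composites: the variational method and the translation method, \emph{Comm. Pure Appl. Math.} 43 (1990).

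\bibitem{Quarez} R. Quarez, On the real zeros of positive semidefinite biquadratic forms, \emph{Comm. Algebra} 43 (2015).

\bibitem{Terpstra} F. J. Terpstra, Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung, \emph{Math. Ann.} 116 (1939).

\bibitem{VH} L. Van Hove, Sur l'extension de la condition de Legendre du calcul des variations aux int\'egrales multiples \`a plusieurs fonctions inconnues, \emph{Nederl. Akad. Wetensch. Proc.} 50 (1947).

\end{thebibliography}

\end{document}
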